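\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[The critical aperture in reverse estimates]
{The critical aperture in reverse estimates for one-parameter and Zygmund square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth in $p$ of the best constant in the reverse $L^p$ inequality for the area function of any real smooth compactly supported radial kernel $\varphi$ with integral zero, at any aperture $\alpha$. Locally uniformly in $\alpha>0$, this constant is comparable to
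$$
p\big/\big(1+\sqrt p\,\|\varphi*\log|\cdot|\|_{L^2(B(0,\alpha))}\big).
$$
Its order is therefore $p$ up to and including an explicit critical aperture, and $\sqrt p$ beyond it. This completes a theorem of Li and Wu.

Without radiality, we show that the order $\sqrt p$ and the Chang--Wilson--Wolff theorem each hold exactly when there is a Calder\'on dual kernel in $L^2(B(0,\alpha))$. The dual kernel needs neither smoothness nor cancellation. Intermediate orders occur for nonradial kernels if and only if the dimension is at least two.

For Zygmund dilations, we find the order of the reverse constant for every kernel pair and every aperture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chang, Wilson and Wolff \cite{CWW} proved that a function with bounded Poisson area integral is locally exponentially square integrable. The global form of their theorem is a reverse $L^p$ inequality with constant $O(\sqrt p)$ as $p\to\infty$, whereas duality alone gives $O(p)$. Li and Wu \cite{LW} recently showed that, for other kernels, the order $p$ can be the true one.

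To describe their result, let a \emph{kernel} mean a nonzero real function $\varphi\in C_c^\infty(\R^d)$ with $\int\varphi=0$. Write $\varphi_t(x)=t^{-d}\varphi(x/t)$ and $B_r=B(0,r)$. For $\alpha>0$ and $2\le p<\infty$, put
$$
\A_{\varphi,\alpha}f(x)^2=\int_0^\infty\int_{|y-x|<\alpha t}|f*\varphi_t(y)|^2\,\frac{dy\,dt}{t^{d+1}},
\qquad
\cc_p^\varphi(\alpha)=\sup_{0\ne f\in L^p(\R^d)}\frac{\|f\|_p}{\|\A_{\varphi,\alpha}f\|_p}.
$$
For radial $\varphi$, \cite[Theorem~1]{LW} states that $\sqrt p\lesssim\cc_p^\varphi(\alpha)\lesssim p$, and that the order is $\sqrt p$ if
\begin{equation}\label{e:LW}
\delta(\varphi):=\dist\big(0,\supp(|D|^{2-d}\varphi)\big)<c_d\alpha .
\end{equation}
Here $|D|$ has symbol $|\xi|$, and the proof gives $c_d=(32\sqrt d)^{-1}$. The same paper constructs kernels with order $p$ at small apertures. It does not decide whether other orders occur, where the order changes, or whether a condition like \eqref{e:LW} is necessary. The subsequent paper \cite{LW2} treats a different regime, namely the Poisson kernel with aperture tending to zero.

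We answer these three questions, for one-parameter and for Zygmund dilations.

\subsection{One-parameter reverse estimates}

For a radial kernel, define the logarithmic potential and the \emph{critical aperture} by
$$
U_\varphi=\varphi*\log|\cdot|,\qquad \alpha_*(\varphi)=\dist(0,\supp U_\varphi)\in[0,\infty).
$$

\begin{thmA}\label{t:radial}
Let $\varphi$ be a radial kernel on $\R^d$, $d\ge1$, and let $0<\alpha_0\le\alpha_1<\infty$. For all $\alpha\in[\alpha_0,\alpha_1]$ and $2\le p<\infty$,
\begin{equation}\label{e:main}
\cc_p^\varphi(\alpha)\simeq_{\varphi,\alpha_0,\alpha_1}
\frac{p}{1+\sqrt p\,\|U_\varphi\|_{L^2(B_\alpha)}} .
\end{equation}
In particular, $\cc_p^\varphi(\alpha)$ has order $p$ if $0<\alpha\le\alpha_*(\varphi)$, and order $\sqrt p$ if $\alpha>\alpha_*(\varphi)$.
\end{thmA}

Formula \eqref{e:main} also describes the transition. Just above the critical aperture, the constant grows linearly until $p$ reaches $\|U_\varphi\|_{L^2(B_\alpha)}^{-2}$, and like $\sqrt p$ afterwards.

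To compare with \eqref{e:LW}, note that $\Delta U_\varphi=4\pi^2|\mathbb S^{d-1}|^{-1}|D|^{2-d}\varphi$. A radial harmonic function on a ball is constant, so
\begin{equation}\label{e:critical}
\alpha_*(\varphi)=
\begin{cases}
\delta(\varphi),&\text{if }\int\varphi(x)\log|x|\,dx=0,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Theorem~\ref{t:radial} thus improves \eqref{e:LW} in two ways.
\begin{itemize}
\item \emph{If the logarithmic moment vanishes,} the constant $c_d$ can be replaced by $1$, and this is optimal.
\item \emph{If it does not vanish,} no support condition is needed. For example, let $d=2$ and let $\varphi$ be supported in $\{1<|x|<3\}$, nonnegative for $|x|<2$ and nonpositive for $|x|>2$. The order is $\sqrt p$ at every aperture. Yet by \cite[Proposition~2.2]{LW}, no smooth radial dual kernel with integral zero is supported in $B_1$.
\end{itemize}

We next drop radiality. Let $\mathscr L$ be the set of functions $h(x)=\log|x|+g(x/|x|)$ with real $g\in C^\infty(\mathbb S^{d-1})$, and put
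$$
\mathfrak m_\varphi(\alpha)=\inf_{h\in\mathscr L}\|\varphi*h\|_{L^2(B_\alpha)} .
$$
For $\Phi\in L^2(B_\alpha)$, extended by zero, let
$$
m_\Phi(\xi)=\int_0^\infty\widehat\varphi(t\xi)\widehat\Phi(t\xi)\,\frac{dt}t,\qquad \xi\ne0 .
$$
We call $\Phi$ a \emph{dual kernel} if $m_\Phi\equiv1$. We do not require $\int\Phi=0$. For a locally integrable weight $w>0$, we use the entropy form of the $A_\infty$ characteristic,
$$
[w]=1+\sup_{S}\frac1{w(S)}\int_Sw\log\frac w{w_S},
$$
where $S$ runs over axis-parallel cubes and $w_S=w(S)/|S|$.

\begin{thmA}\label{t:general}
For any kernel $\varphi$ on $\R^d$ and any $\alpha>0$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mathfrak m_\varphi(\alpha)>0$.
\item[(ii)] There is a dual kernel $\Phi\in L^2(B_\alpha)$.
\item[(iii)] $\|f\|_{L^2(w)}\le C[w]^{1/2}\|\A_{\varphi,\alpha}f\|_{L^2(w)}$ for all $f\in\mathcal S(\R^d)$ and all $w$ with $[w]<\infty$.
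\item[(iv)] $\cc_p^\varphi(\alpha)\simeq\sqrt p$ for $2\le p<\infty$.
\item[(v)] There are $c,C>0$ such that $\int_Q\exp(c|f-f_Q|^2)\le C|Q|$ for every cube $Q$ and every $f\in L^2(\R^d)$ with $\|\A_{\varphi,\alpha}f\|_\infty\le1$.
\end{itemize}
If these conditions fail, then $\cc_p^\varphi(\alpha)/\sqrt p\to\infty$ as $p\to\infty$.
\end{thmA}

The dichotomy in Theorem~\ref{t:radial}, on the other hand, does depend on symmetry.

\begin{thmA}\label{t:intermediate}
Fix $\alpha>0$.
\begin{itemize}
\item[(i)] If $d=1$, then $\cc_p^\varphi(\alpha)$ has order $\sqrt p$ or $p$ for every kernel $\varphi$.
\item[(ii)] If $d\ge2$, there is a kernel with $\cc_p^\varphi(\alpha)/\sqrt p\to\infty$ and $\cc_p^\varphi(\alpha)/p\to0$ as $p\to\infty$.
\end{itemize}
\end{thmA}

We do not determine which intermediate rates can occur in (ii).

\subsection{Reverse estimates for Zygmund dilations}

Let $\psi_1$ be an even kernel on $\R$ and $\psi_2$ a radial kernel on $\R^2$. The area function of R.~Fefferman and Pipher \cite{FP} is given by
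$$
S^\psi_{z,\alpha}f(x)^2=\int_0^\infty\!\!\int_0^\infty\!\!\int_{(-\alpha,\alpha)^3}
\big|f*\psi_{s,t}\big(x-(sy_1,ty_2,sty_3)\big)\big|^2\,dy\,\frac{dt}t\frac{ds}s,
$$
where $\psi_{s,t}(x)=s^{-2}t^{-2}\psi_1(x_1/s)\psi_2(x_2/t,x_3/(st))$. Let $\mathfrak C_p^\psi(\alpha)$ be the best constant in $\|f\|_p\le C\|S^\psi_{z,\alpha}f\|_p$, and let $\kappa(u)=\int_\R\psi_2(u,v)\,dv$.

Li and Wu proved that $p\lesssim\mathfrak C_p^\psi(\alpha)\lesssim p^2$ and gave examples of orders $p$, $p^{3/2}$ and $p^2$. Under additional conditions on $\psi_2$ and $\alpha$, they also compared $\mathfrak C_p^\psi(\alpha)$ with a product of one-parameter constants \cite[Proposition~10.6]{LW}. We remove those conditions.

\begin{thmA}\label{t:zygmund}
For every such pair $\psi_1,\psi_2$, every $\alpha>0$ and $2\le p<\infty$,
$$
\mathfrak C_p^\psi(\alpha)\simeq_{\psi,\alpha}\cc_p^{\psi_1}(\alpha)\,\cc_p^\kappa(\alpha)\simeq_{\psi,\alpha}p^{1+\nu/2},
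\qquad \nu=\#\{j\in\{1,2\}:\alpha\le\alpha_*(\psi_j)\}.
$$
\end{thmA}

\subsection{The method and its sources}

The usual proof of a $\sqrt p$ estimate writes $f$ as a sum of smooth atoms with integral zero; see \cite{CWW,Wilson,LW}. Two obstacles arise here, and Section~\ref{s:reverse} is devoted to them.
\begin{itemize}
\item \emph{The dual kernel is rough and reaches the edge of the cone.} We cut it into sectors and mollify each sector towards the centre. The errors form a square function that is dominated pointwise by $\A_{\varphi,\alpha}f$.
\item \emph{The dual kernel has no cancellation.} The identity \eqref{e:identity} recovers cancellation from $\varphi$, at the price of using a wider cone. We apply it only on cubes near which the weight is almost uniform, since there the wider cone costs nothing. The other cubes satisfy a Carleson condition with constant $C[w]$ and need no cancellation.
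\end{itemize}

Several ingredients come from earlier work. The weighted bound for atoms with integral zero is Wilson's \cite{Wilson}. Our proof of it follows the duality argument of \cite{DIPTV}, together with a summation condition of Buckley's type \cite{Buckley}. The passage from weighted to sharp $L^p$ bounds is the method of \cite{FP}. The logarithmic test function and the intermediate square function are taken from \cite{LW}. A splitting into good and exceptional cubes, with the latter counted by entropy increments and estimated without cancellation, is used for the Poisson $g$-function in \cite[Section~2]{LW2}. In that setting a factor involving $\log\log p$ is lost. Here \eqref{e:identity} involves only compactly supported coefficients, and nothing is lost.

Section~\ref{s:dual} treats dual kernels and the elementary bounds, and Section~\ref{s:dyadic} contains the dyadic estimates. The main weighted inequality is proved in Section~\ref{s:reverse}. Theorems~\ref{t:radial}--\ref{t:intermediate} are deduced in Section~\ref{s:dependence}, and Theorem~\ref{t:zygmund} in Section~\ref{s:zygmund}.

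\section{Calder\'on dual kernels and logarithmic potentials}\label{s:dual}

We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and write $F_t=f*\varphi_t$. A change of variables gives
$$
\A_{\varphi,\alpha}f(x)^2=\int_0^\infty\int_{B_\alpha}|F_t(x-tz)|^2\,dz\,\frac{dt}t .
$$
This operator is sublinear and bounded on $L^p$ for $1<p<\infty$, by vector-valued Calder\'on--Zygmund theory \cite[Chapter~I, \S6]{Stein}. Hence it suffices to prove reverse estimates for Schwartz functions.

Let $E$ be the generator of dilations:
$$
EZ=-\dv(xZ),\qquad \widehat{EZ}=\xi\cdot\nabla\widehat Z,\qquad t\partial_t(f*Z_t)=f*(EZ)_t .
$$
It satisfies $E(Z*Z')=EZ*Z'+Z*EZ'$.

\subsection{Dual kernels without cancellation}

\begin{lemma}\label{l:dual}
Let $\varphi$ be a kernel and $\alpha>0$.
\begin{itemize}
\item[(a)] A function $\Phi\in L^2(B_\alpha)$ is a dual kernel if and only if $\varphi*\Phi=-E\eta$ for some $\eta\in C_c^\infty(\R^d)$ with $\int\eta=1$. In this case $\widehat\eta(\xi)=\int_1^\infty\widehat\varphi(s\xi)\widehat\Phi(s\xi)\,ds/s$ for $\xi\ne0$.
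\item[(b)] It is a dual kernel if $\int\Phi(-y)(\varphi*h)(y)\,dy=-1$ for all $h\in\mathscr L$. When $\varphi$ and $\Phi$ are radial, it suffices to check this for $h=\log|\cdot|$.
\item[(c)] If $\mathfrak m_\varphi(\alpha)>0$, there is a dual kernel in $L^2(B_\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Theta=\varphi*\Phi\in C_c^\infty(\R^d)$, so that $\int\Theta=0$.

(a) If $\Theta=-E\eta$, then $\widehat\Theta(s\xi)=-s\partial_s\widehat\eta(s\xi)$, and we integrate in $s$. Conversely, if $m_\Phi\equiv1$, define
$$
\widehat\eta(\xi)=\int_1^\infty\widehat\Theta(s\xi)\,\frac{ds}s=1-\int_0^1\widehat\Theta(s\xi)\,\frac{ds}s .
$$
The first expression decays rapidly, so $\eta$ is smooth. The second shows that $\eta=\delta_0-\int_0^1\Theta_s\,ds/s$ has compact support and integral one. Differentiating along rays gives $E\eta=-\Theta$.

(b) The hypothesis says that $(\Theta*h)(0)=-1$. Since $\mathscr L$ is invariant under $x\mapsto-x$, it is equivalent to
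$$
\int\Theta(x)\log|x|\,dx=-1,\qquad \int_0^\infty\Theta(r\theta)r^{d-1}\,dr=0\quad(\theta\in\mathbb S^{d-1}).
$$
The second condition is automatic for radial $\Theta$. It implies that the smooth function $\eta(x)=\int_0^1\Theta(rx)r^{d-1}dr$ has compact support. Moreover,
$$
\dv(x\eta)=\int_0^1\partial_r[r^d\Theta(rx)]\,dr=\Theta,\qquad
-1=\int\dv(x\eta)\log|x|\,dx=-\int\eta .
$$
Now apply (a).

(c) Let $V$ be the element of least norm in the closure of the real affine space $\{\varphi*h:h\in\mathscr L\}$ in $L^2(B_\alpha)$. Then $\langle V,\varphi*h\rangle=\mathfrak m_\varphi(\alpha)^2$ for all $h\in\mathscr L$. Apply (b) to $\Phi(y)=-V(-y)/\mathfrak m_\varphi(\alpha)^2$.
\end{proof}

\subsection{Logarithmic test functions}

The following lemma is a quantitative version of the example in \cite[Section~4]{LW}. Fix $\vartheta\in C_c^\infty(B_2)$ with $\vartheta=1$ on $B_1$.

\begin{lemma}\label{l:log}
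Let $h\in\mathscr L$, $f=\vartheta h$ and $0<\alpha\le\alpha_1$. With constants depending only on $\varphi,h,\alpha_1$,
\begin{equation}\label{e:logpoint}
\A_{\varphi,\alpha}f(x)\le C+\|\varphi*h\|_{L^2(B_\alpha)}\sqrt{\log^+(1/|x|)},
\end{equation}
and
\begin{equation}\label{e:lower}
\cc_p^\varphi(\alpha)\ge\frac{cp}{1+\sqrt p\,\|\varphi*h\|_{L^2(B_\alpha)}},\qquad 2\le p<\infty .
\end{equation}
If $\mathfrak m_\varphi(\alpha)=0$, then $\cc_p^\varphi(\alpha)/\sqrt p\to\infty$.
\end{lemma}

\begin{proof}
Let $\supp\varphi\subset B_a$, $L=2(a+\alpha_1)+1$ and $U=\varphi*h\in C^\infty$. Fix $x\ne0$ and let $z\in B_\alpha$.

If $t\le|x|/L$, then $\int\varphi=0$ and $|\nabla f(y)|\le C/|y|$ give $|F_t(x-tz)|\le Ct/|x|$. If $t\ge1/(2L)$, then $|F_t|\le Ct^{-d}$. These two ranges contribute $O(1)$ to $\A_{\varphi,\alpha}f(x)$.

If $|x|/L<t<1/(2L)$, the convolution only involves points of $B_1$, where $f=h$. Since $h(ty)=h(y)+\log t$,
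$$
F_t(x-tz)=U(x/t-z)=U(-z)+O(|x|/t).
$$
The triangle inequality in $L^2(dz\,dt/t)$ now proves \eqref{e:logpoint}.

Outside $B_1$, the function $\A_{\varphi,\alpha}f$ is bounded and square integrable. Therefore
$$
\|\A_{\varphi,\alpha}f\|_p\le C+C_d\sqrt p\,\|U\|_{L^2(B_\alpha)} .
$$
On the other hand, $|f|\ge p-\|g\|_\infty$ on $B_{e^{-p}}$. Hence $\|f\|_p\ge cp$ for all $p\ge2$, and $\liminf_p\|f\|_p/p\ge e^{-d}$. This proves \eqref{e:lower}. It also shows that $\liminf_p\cc_p^\varphi(\alpha)/\sqrt p\ge e^{-d}/(C_d\|U\|_{L^2(B_\alpha)})$ for every $h$, which gives the last assertion.
\end{proof}

\subsection{The general upper bound}

Call $\varphi$ \emph{nondegenerate} if $\widehat\varphi$ does not vanish identically on any ray from the origin. Radial kernels are nondegenerate, and so are all kernels on $\R$. We record the standard duality bound in a form that allows a multiplier.

\begin{lemma}\label{l:upper}
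Let $\varphi$ be nondegenerate, and let $m$ be smooth off the origin and homogeneous of degree zero. For $f\in\mathcal S$ and $2\le p<\infty$,
$$
\|m(D)f\|_p\le C_{\varphi,\alpha}\,p\,\|m\|_{C^{d+2}(\mathbb S^{d-1})}\|\A_{\varphi,\alpha}f\|_p .
$$
\end{lemma}

\begin{proof}
Choose $0\le\zeta\in C_c^\infty(\R^d\setminus\{0\})$ such that $n(\xi)=\int_0^\infty\zeta(t\xi)|\widehat\varphi(t\xi)|^2dt/t$ is positive for all $\xi\ne0$. Define $\widehat\Psi=\overline m\,\zeta\widehat\varphi/n$. By Plancherel, Fubini and Cauchy--Schwarz,
$$
|\langle m(D)f,g\rangle|=\bigg|\int_0^\infty\langle F_t,g*\Psi_t\rangle\frac{dt}t\bigg|
\le\frac1{|B_\alpha|}\int\A_{\varphi,\alpha}f\,\A_{\Psi,\alpha}g .
$$
We have $\int\Psi=0$ and $|\Psi|+|\nabla\Psi|\le C\|m\|_{C^{d+2}}(1+|x|)^{-d-2}$. By the vector-valued Calder\'on--Zygmund theorem, $\|\A_{\Psi,\alpha}g\|_{p'}\le Cp\|m\|_{C^{d+2}}\|g\|_{p'}$.
\end{proof}

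\section{Weighted dyadic estimates}\label{s:dyadic}

We use the adjacent grids
$$
\mathcal D^\varepsilon=\{2^{-k}([0,1)^d+n+(-1)^k\varepsilon/3):k\in\mathbb Z,\ n\in\mathbb Z^d\},\qquad\varepsilon\in\{0,1,2\}^d,
$$
and write $\mathcal D=\mathcal D^0$. Given a cube $S$ and a power of two exceeding $3\ell(S)$, some cube of these grids with that side length contains $S$. For $Q\in\mathcal D$, fix such a cube $\widetilde Q\supset2Q$ of side $8\ell(Q)$. Then $\widetilde Q\subset16Q$.

Let $[w]<\infty$. For a cube $P$ of one of the grids, its entropy increment is
$$
e_P=\sum_{P'\text{ child of }P}w(P')\log\frac{w_{P'}}{w_P}\ge0 .
$$
If $J$ runs over the descendants of $P_0$ of generation $n$, telescoping gives
\begin{equation}\label{e:telescope}
\sum_{P\subset P_0,\ \ell(P)>2^{-n}\ell(P_0)}e_P=\sum_Jw(J)\log\frac{w_J}{w_{P_0}} .
\end{equation}
By Jensen's inequality, and by passing to the maximal grid cubes in $S$,
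\begin{equation}\label{e:entropy}
\sum_{P\in\mathcal D^\varepsilon,\ P\subset S}e_P\le[w]\,w(S)\qquad\text{for every cube }S .
\end{equation}

Write $g_P^w=w(P)^{-1}\int_Pgw$. We shall use the dyadic Carleson embedding theorem in the following form. If $\gamma_P\ge0$ and $\sum_{P\subset P_0}\gamma_P\le Kw(P_0)$ for all $P_0$ in a grid, then
$$
\sum_P\gamma_P|g_P^w|^2\le4K\|g\|_{L^2(w)}^2 .
$$

\subsection{Smooth atoms}

\begin{lemma}\label{l:atoms}
For finitely many $Q\in\mathcal D$, let $\mathsf a_Q\in C^1(\R^d)$ be supported in $2Q$, with $\int\mathsf a_Q=0$ and $\ell(Q)\|\nabla\mathsf a_Q\|_\infty\le\mu_Q$. Then
$$
\Big\|\sum_Q\mathsf a_Q\Big\|_{L^2(w)}^2\le C_d[w]\sum_Q\mu_Q^2\,w(\widetilde Q).
$$
\end{lemma}

\begin{proof}
We may assume that all the cubes $\widetilde Q$ belong to one grid. Let $\Delta_P$ and $\Delta_P^w$ be the martingale differences of this grid for the measures $dx$ and $w\,dx$. Put $\mathsf a=\sum\mathsf a_Q$ and $b_P=\|\Delta_P\mathsf a\|_\infty$.

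We have $\Delta_P\mathsf a_Q=0$ unless $P\subset\widetilde Q$, and in that case $|\Delta_P\mathsf a_Q|\le C\mu_Q\ell(P)/\ell(Q)$. Thus $\mathsf a=\sum_P\Delta_P\mathsf a$ uniformly. By Cauchy--Schwarz,
$$
\sum_Pb_P^2w(P)\le C\sum_Q\mu_Q^2\sum_{P\subset\widetilde Q}\frac{\ell(P)}{\ell(Q)}w(P)\le C\sum_Q\mu_Q^2w(\widetilde Q).
$$
Pinsker's inequality gives $\|\Delta_Pw\|_1^2\le2w(P)e_P$. Hence, for $g\in L^2(w)$,
\begin{align*}
\bigg|\int\Delta_P\mathsf a\,g\,w\bigg|
&=\bigg|\int\Delta_P\mathsf a\,\Delta_P^wg\,w+g_P^w\int\Delta_P\mathsf a\,\Delta_Pw\bigg|\\
&\le b_Pw(P)^{1/2}\big(\|\Delta_P^wg\|_{L^2(w)}+(2e_P)^{1/2}|g_P^w|\big).
\end{align*}
Sum over $P$ by Cauchy--Schwarz. The first term is handled by orthogonality in $L^2(w)$, and the second by \eqref{e:entropy} and the embedding theorem.
\end{proof}

\subsection{Irregular cubes}

Let $R\ge16$ be a power of two. For $Q\in\mathcal D$, the cube $RQ$ is a union of $R^{2d}$ cubes of $\mathcal D$ of side $\ell(Q)/R$. We call $Q$ \emph{$R$-irregular}, and write $Q\in\mathscr B_R$, if two of these satisfy $w(P')>6^dw(P'')$. We need two consequences of the definition.

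First, if $Q\notin\mathscr B_R$, then
\begin{equation}\label{e:regular}
w(\widetilde Q)\le C_{d,R}\,w(Q')\qquad\text{for }Q'\in\mathcal D,\ Q'\subset RQ,\ \ell(Q')=\ell(Q).
\end{equation}
Second,
\begin{equation}\label{e:neighbour}
P\in\mathscr B_R,\quad \tfrac12\le\ell(Q)/\ell(P)\le2,\quad 2P\cap2Q\ne\emptyset
\quad\Longrightarrow\quad Q\in\mathscr B_{4R}.
\end{equation}
Indeed, $RP\subset4RQ$. If $P',P''$ witness that $P\in\mathscr B_R$, take the heaviest subcube of $P'$ and the lightest subcube of $P''$ of side $\ell(Q)/(4R)$.

On irregular cubes, the conclusion of Lemma~\ref{l:atoms} holds without cancellation.

\begin{lemma}\label{l:irregular}
For all $\mu_Q\ge0$,
$$
\Big\|\sum_{Q\in\mathscr B_R}\mu_Q\one_{\widetilde Q}\Big\|_{L^2(w)}^2\le C_{d,R}[w]\sum_{Q\in\mathscr B_R}\mu_Q^2\,w(\widetilde Q).
$$
\end{lemma}

\begin{proof}
By duality and the embedding theorem in each grid, it is enough to show that
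\begin{equation}\label{e:packing}
\sum_{Q\in\mathscr B_R,\ \widetilde Q\subset S}w(\widetilde Q)\le C[w]\,w(S)
\end{equation}
for every cube $S$. Choose $Q^*\supset RQ$ of side $4R\ell(Q)$ in one of the grids.

\smallskip\noindent{\it Case 1.} $Q^*\not\subset S$. Then $\dist(x,S^c)\le C\ell(Q)\le C\ell(S)$ for $x\in\widetilde Q$. The sum of $\one_{\widetilde Q}(x)$ over these cubes is therefore at most $C(1+b(x))$, where
$$
b(x)=\tfrac12\log\big(\ell(S)/\dist(x,S^c)\big).
$$
Since $\int_Se^b\le C|S|$, Young's inequality $ab\le a\log a+e^b$ with $a=w/w_S$ gives $\int_Sbw\le C[w]w(S)$.

\smallskip\noindent{\it Case 2.} $Q^*\subset S$. We may take $P'$ to be the heaviest of the $R^{2d}$ small cubes, so that $w(\widetilde Q)\le Cw(P')$. Consider the descendants $J$ of $Q^*$ of side $\ell(Q)/(2R)$. At most $3^d$ of them meet $P'$, and at least one lies in $P''$. So two of them satisfy
$$
w(J')\ge3^{-d}w(P')\ge2w(J'').
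$$
Put $y=w_{Q^*}|J|$. The inequality $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ gives
$$
\sum_Jw(J)\log\frac{w_J}{w_{Q^*}}\ge\sum_J\big(\sqrt{w(J)}-\sqrt y\big)^2
\ge\frac12\big(\sqrt{w(J')}-\sqrt{w(J'')}\big)^2\ge c\,w(\widetilde Q).
$$
By \eqref{e:telescope}, the left side is the sum of $e_P$ over the first $\log_2(8R^2)$ generations of $Q^*$. Each $P$ occurs for boundedly many $Q$. Now \eqref{e:entropy} completes the proof of \eqref{e:packing}.
\end{proof}

\subsection{From weights to exponents}

Let $\mathsf M$ be the uncentred maximal operator over cubes. We recall the reverse weak type inequality
$$
w(\{x\in S:w>\lambda\})\le2^d\lambda\,|\{x\in S:\mathsf Mw>\lambda\}|,\qquad\lambda>w_S,
$$
which follows from the Calder\'on--Zygmund decomposition. Integrating it against $d\lambda/\lambda$, we obtain
\begin{equation}\label{e:LlogL}
\int_Sw\log\frac w{w_S}\le2^d\int_S\mathsf Mw .
\end{equation}

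\begin{lemma}\label{l:extrapolate}
If $\|g\|_{L^2(w)}\le K[w]^{1/2}\|G\|_{L^2(w)}$ whenever $[w]<\infty$, then $\|g\|_p\le C_dK\sqrt p\,\|G\|_p$ for $2\le p<\infty$.
\end{lemma}

\begin{proof}
For $p=2$, take $w=1$. For $p>2$, let $r=(p/2)'$, so that $\|\mathsf M\|_{L^r\to L^r}\le N:=C_dp$. Given $w\ge0$ with $\|w\|_r=1$, form Rubio de Francia's weight $W=\sum_{k\ge0}(2N)^{-k}\mathsf M^kw$. It satisfies $w\le W$, $\|W\|_r\le2$ and $\mathsf MW\le2NW$. By \eqref{e:LlogL}, $[W]\le C_dp$. Hence $\int|g|^2w\le C_dK^2p\|G\|_p^2$.
\end{proof}

\section{Reverse estimates with a dual kernel in the cone}\label{s:reverse}

\begin{proposition}\label{p:main}
Let $\varphi$ be a kernel and $\Phi\in L^2(B_\alpha)$, possibly complex-valued. Suppose that
$$
\text{\rm(a)}\ \ \int\Phi=0\qquad\text{or}\qquad\text{\rm(b)}\ \ m_\Phi\equiv1 .
$$
Then, for all $f\in\mathcal S(\R^d)$ and all $w$ with $[w]<\infty$,
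$$
\|m_\Phi(D)f\|_{L^2(w)}\le K[w]^{1/2}\|\A_{\varphi,\alpha}f\|_{L^2(w)} .
$$
In case {\rm(a)}, $K=C_d\|\Phi\|_2$. In case {\rm(b)}, $K$ depends only on $\varphi,\Phi,\alpha$.
\end{proposition}

\begin{proof}
Replacing $\varphi,\Phi,\alpha$ by $\varphi_{1/\alpha},\Phi_{1/\alpha},1$ changes neither $m_\Phi$ nor $\|\Phi\|_2\A_{\varphi,\alpha}f$. So we assume $\alpha=1$ and write $\A=\A_{\varphi,1}$.

We use the following standard fact \cite[Section~III.3]{Galdi}. If $D$ is a ball and $L\in C_c^\infty(D)$ has integral zero, then $L=\dv X$ with $X\in C_c^\infty(D;\mathbb C^d)$ and $\|X\|_{H^2}\le C_D\|L\|_{H^1}$.

\smallskip\noindent{\it Step 1.} We describe a class of kernels controlled by $\A f$.

Partition $B_1\setminus\{0\}$ into finitely many measurable sectors $\Sigma_i$, with unit vectors $\omega_i$ such that $|z/|z|-\omega_i|\le1/4$ on $\Sigma_i$. Let $D_i=B(-\omega_i/2,1/8)$. For $z\in\Sigma_i$ and $0<\tau\le1$,
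$$
|z-\tau\omega_i/2|\le\big||z|-\tau/2\big|+\tau/8\le1-3\tau/8 .
$$
Consequently,
\begin{equation}\label{e:inward}
\Sigma_i+\tau D_i\subset B_{1-\tau/4},\qquad0<\tau\le1 .
\end{equation}
Put $\Phi^i=\Phi\one_{\Sigma_i}$, and define $\eta^i$ by
$$
\widehat{\eta^i}(\xi)=\int_1^\infty\widehat\varphi(s\xi)\widehat{\Phi^i}(s\xi)\,\frac{ds}s .
$$
This function is bounded, smooth off the origin and rapidly decreasing. Also $E\eta^i=-\varphi*\Phi^i$, where $E$ is computed on the Fourier side for $\xi\ne0$.

Let $\mathscr K$ be the space of functions
$$
Z=\varphi*L+\sum_i\eta^i*\psi^i,\qquad L,\psi^i\in C_c^\infty(\R^d),\quad\int\psi^i=0 .
$$
Let $\mathscr K_0$ be the subspace in which $L\in C_c^\infty(B_{3/4})$ and $\psi^i\in C_c^\infty(D_i)$. Both spaces are closed under differentiation.

Every $Z\in\mathscr K$ is a finite sum of translates of elements of $\mathscr K_0$. To see this, write $\psi^i$ as the divergence of a compactly supported field, and apply partitions of unity to this field and to $L$. Moreover, $\widehat Z$ is integrable and is $O(|\xi|)$, so
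\begin{equation}\label{e:decay}
\|f*Z_t\|_\infty\le C_{f,Z}\min\{t,t^{-d}\},\qquad Z\in\mathscr K .
\end{equation}
This justifies the integrals and sums below.

Define
$$
\mathcal N_Zf(x)^2=\int_0^\infty\sup_{|y-x|\le t/4}|f*Z_t(y)|^2\,\frac{dt}t,\qquad
M(\psi)=\sup_\xi\int_0^\infty|\widehat\psi(\tau\xi)|\,\frac{d\tau}\tau .
$$
Note that $M(\psi)<\infty$ when $\psi\in C_c^\infty$ has integral zero. We claim that
\begin{equation}\label{e:narrow}
\mathcal N_Zf(x)\le\Big(\|L\|_2+\|\Phi\|_2\sum_iM(\psi^i)\Big)\A f(x),\qquad Z\in\mathscr K_0 .
\end{equation}
Fix $x$ and put $b_s(z)=F_s(x-sz)\one_{B_1}(z)$, so that $\A f(x)^2=\int_0^\infty\|b_s\|_2^2\,ds/s$. Let $y=x-tv$ with $|v|\le1/4$. For the first term of $Z$,
$$
|F_t*L_t(y)|=\bigg|\int b_t(z+v)L(z)\,dz\bigg|\le\|L\|_2\|b_t\|_2 .
$$
For the other terms, write $\psi=\psi^i$. By \eqref{e:inward} with $\tau=t/s$, only values of $F_s$ inside the cone appear in
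$$
f*(\eta^i*\psi)_t(y)=\int_t^\infty\int b_s\Big(z+\frac tsv\Big)\,(\Phi^i*\psi_{t/s})(z)\,dz\,\frac{ds}s .
$$
Plancherel's theorem in $z$, followed by Cauchy--Schwarz in $(\xi,s)$, gives
$$
|f*(\eta^i*\psi)_t(y)|^2\le M(\psi)\|\Phi\|_2^2\int_0^\infty\int|\widehat{b_s}(-\xi)|^2\,|\widehat\psi(t\xi/s)|\,d\xi\,\frac{ds}s .
$$
The right side does not depend on $y$. Its integral against $dt/t$ is at most $M(\psi)^2\|\Phi\|_2^2\A f(x)^2$. This proves \eqref{e:narrow}.

\smallskip\noindent{\it Step 2.} We write the reproducing formula in divergence form.

Fix $k^i\in C_c^\infty(D_i)$, depending only on $d$, with $\int k^i=1$ and $\int xk^i=0$. The Fourier transform of $\sum_i\eta^i*k^i$ is bounded. Its value at $t\xi$ tends to $m_\Phi(\xi)$ as $t\to0$, and to zero as $t\to\infty$. Therefore
\begin{equation}\label{e:reproduce}
m_\Phi(D)f=\int_0^\infty f*G_t\,\frac{dt}t,\qquad
G=-E\sum_i\eta^i*k^i=\varphi*L+\dv\sum_i\eta^i*(xk^i),
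\end{equation}
where $L=\sum_i\Phi^i*k^i$. By \eqref{e:inward}, $L\in C_c^\infty(B_{3/4})$, and so $G\in\mathscr K_0$. Also $\int L=\int\Phi=:c_0$.

In case (a), $L=\dv X^0$ with $X^0\in C_c^\infty(B_{3/4};\mathbb C^d)$ and $\|X^0\|_{H^2}\le C_d\|\Phi\|_2$. Hence $G=\dv X$, where the components $X_j$ belong to $\mathscr K_0$. By \eqref{e:narrow},
\begin{equation}\label{e:linear}
\mathcal N_{\partial^\gamma X_j}f\le C_d\|\Phi\|_2\,\A f,\qquad|\gamma|\le2 .
\end{equation}

In case (b), Lemma~\ref{l:dual} shows that $\eta=\sum_i\eta^i$ belongs to $C_c^\infty$ and has integral one. Since $E(\varphi*\eta)=\eta*E\varphi-\varphi*\varphi*\Phi$, we have
\begin{equation}\label{e:identity}
\varphi*L=\varphi*\big(L-c_0\eta+c_0\,\varphi*\Phi\big)+c_0\,\eta*(\varphi-E\varphi)+c_0\,E(\varphi*\eta).
\end{equation}
The first bracket belongs to $C_c^\infty$ and has integral zero, so it is the divergence of a field in $C_c^\infty$. The Fourier transform of $\varphi-E\varphi$ is $O(|\xi|^2)$, so $\varphi-E\varphi$ is the divergence of a field in $C_c^\infty$ whose components have integral zero. With $Y=c_0\,\varphi*\eta$, we conclude that
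\begin{equation}\label{e:divform}
G=\dv X+EY,\qquad X_j,Y\in\mathscr K .
\end{equation}

\smallskip\noindent{\it Step 3.} We discretize and settle case (a).

Choose nonnegative $\sigma\in C_c^\infty((-1,1)^d)$ and $\beta\in C_c^\infty((1,4))$ with $\sum_{n\in\mathbb Z^d}\sigma(y-n)=1$ and $\sum_{j\in\mathbb Z}\beta(2^jt)=1$. Let $\Lambda=64\sqrt d$. For $Q\in\mathcal D$ with centre $x_Q$, put
$$
\rho_Q(y,t)=\sigma\Big(\frac{y-x_Q}{\ell(Q)}\Big)\beta\Big(\frac t{\Lambda\ell(Q)}\Big),\qquad
I_Q=(\Lambda\ell(Q),4\Lambda\ell(Q)).
$$
These functions form a partition of unity in the upper half-space, and $\rho_Q$ is supported in $2Q\times I_Q$.

For a finite set $\mathscr F\subset\mathscr K_0$, define
$$
\lambda_Q^2=\sum_{Z\in\mathscr F}\int_{I_Q}\sup_{y\in2Q}|f*Z_t(y)|^2\,\frac{dt}t .
$$
If $x\in\widetilde Q$, $y\in2Q$ and $t\in I_Q$, then $|x-y|\le t/4$. The sets $\widetilde Q\times I_Q$ have bounded overlap, so
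\begin{equation}\label{e:coeff}
\sum_Q\lambda_Q^2\,w(\widetilde Q)\le C_d\sum_{Z\in\mathscr F}\|\mathcal N_Zf\|_{L^2(w)}^2 .
\end{equation}
Let $V(y,t)=f*X_t(y)$, so that $f*(\dv X)_t=t\dv_yV$, and set
$$
\mathsf a_Q(y)=\int_0^\infty t\dv_y(\rho_QV)(y,t)\,\frac{dt}t .
$$
This function is supported in $2Q$ and has integral zero. Moreover,
\begin{equation}\label{e:atomsize}
\ell(Q)\|\nabla\mathsf a_Q\|_\infty\le C_d\sum_{j,\ |\gamma|\le2}\int_{I_Q}\sup_{2Q}|f*(\partial^\gamma X_j)_t|\,\frac{dt}t .
\end{equation}
By \eqref{e:decay}, $\sum_Q\mathsf a_Q$ converges absolutely at every point. Fatou's lemma therefore extends Lemma~\ref{l:atoms} to any subseries.

In case (a), $m_\Phi(D)f=\sum_Q\mathsf a_Q$. Take $\mathscr F=\{\partial^\gamma X_j:|\gamma|\le2\}$, so that the right side of \eqref{e:atomsize} is at most $C_d\lambda_Q$. The assertion follows from Lemma~\ref{l:atoms}, \eqref{e:coeff} and \eqref{e:linear}.

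\smallskip\noindent{\it Step 4.} We settle case (b). The constants may now depend on $\varphi$ and $\Phi$, but not on $f$ or $w$.

Choose $\mathscr F$ to contain $G$, and so that $Y$ and the functions $\partial^\gamma X_j$, $|\gamma|\le2$, are finite sums of translates $Z(\cdot-v)$ with $Z\in\mathscr F$. Such a translation replaces $f*Z_t(y)$ by $f*Z_t(y-tv)$. Fix a power of two $R\ge16+8\Lambda\max|v|$, and put
$$
\lambda_Q^*=\sum_{Q'\in\mathcal D,\ Q'\subset RQ,\ \ell(Q')=\ell(Q)}\lambda_{Q'} .
$$
With $H(y,t)=f*Y_t(y)$, we then have
\begin{equation}\label{e:wide}
\ell(Q)\|\nabla\mathsf a_Q\|_\infty+\int_{I_Q}\sup_{2Q}\,(|V|+|H|)\,\frac{dt}t\le C\lambda_Q^* .
\end{equation}
On the regular cubes the larger coefficients are harmless. Indeed, \eqref{e:regular}, \eqref{e:coeff} and \eqref{e:narrow} give
\begin{equation}\label{e:budget}
\sum_{Q\notin\mathscr B_R}(\lambda_Q^*)^2w(\widetilde Q)+\sum_{Q\in\mathscr B_R}\lambda_Q^2\,w(\widetilde Q)
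\le C\sum_Q\lambda_Q^2\,w(\widetilde Q)\le C\|\A f\|_{L^2(w)}^2 .
\end{equation}

Let $\rho=\sum_{Q\notin\mathscr B_R}\rho_Q$. By \eqref{e:divform}, $f*G_t=t\dv_yV+t\partial_tH$. We insert this into the part of \eqref{e:reproduce} carried by $\rho$, and integrate by parts in $t$. There are no boundary terms, by \eqref{e:decay}. We obtain
\begin{align*}
f&=\sum_{Q\notin\mathscr B_R}\mathsf a_Q+\int_0^\infty(1-\rho)\,(f*G_t)\,\frac{dt}t
-\int_0^\infty\big(t\nabla_y\rho\cdot V+H\,t\partial_t\rho\big)\,\frac{dt}t\\
&=:f_1+f_2-f_3 .
\end{align*}

For $f_1$, Lemma~\ref{l:atoms} applies with $\mu_Q=C\lambda_Q^*$. Since $G\in\mathscr F$,
$$
|f_2|\le C\sum_{Q\in\mathscr B_R}\lambda_Q\one_{\widetilde Q} .
$$
Finally, the derivatives of $\rho$ vanish outside the supports of the functions $\rho_P$ with $P\in\mathscr B_R$. If $\supp\rho_Q$ meets one of these supports, then $Q\in\mathscr B_{4R}$ by \eqref{e:neighbour}. Since $|t\nabla_y\rho_Q|+|t\partial_t\rho_Q|\le C$, estimate \eqref{e:wide} gives
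$$
|f_3|\le C\sum_{Q\in\mathscr B_{4R}\setminus\mathscr B_R}\lambda_Q^*\one_{\widetilde Q} .
$$
Apply Lemma~\ref{l:irregular} to $f_2$ with the parameter $R$, and to $f_3$ with the parameter $4R$. By \eqref{e:budget}, each of $f_1,f_2,f_3$ has $L^2(w)$ norm at most $C[w]^{1/2}\|\A f\|_{L^2(w)}$.
\end{proof}

\section{Dependence on the kernel and the aperture}\label{s:dependence}

\subsection{Radial kernels}

\begin{proof}[Proof of Theorem~\ref{t:radial}]
Write $u(\alpha)=\|U_\varphi\|_{L^2(B_\alpha)}$. The lower bound is \eqref{e:lower} with $h=\log|\cdot|$.

The constant $\cc_p^\varphi(\alpha)$ is nonincreasing in $\alpha$. By Lemma~\ref{l:upper} with $m=1$,
$$
\cc_p^\varphi(\alpha)\le\cc_p^\varphi(\alpha_0)\le Cp .
$$
It remains to prove that $\cc_p^\varphi(\alpha)\le C\sqrt p/u(\alpha)$ when $u(\alpha)>0$. By Lemma~\ref{l:dual}(b), the function
$$
\Phi^\alpha=-u(\alpha)^{-2}\,U_\varphi\one_{B_\alpha}
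$$
is then a dual kernel. Its $L^2$ norm is $1/u(\alpha)$.

\smallskip\noindent{\it Case 1.} $u(\alpha_0)>0$. Apply Proposition~\ref{p:main}(b) to $\Phi^{\alpha_0}$, and then Lemma~\ref{l:extrapolate}. We get
$$
\cc_p^\varphi(\alpha)\le\cc_p^\varphi(\alpha_0)\le C\sqrt p\le Cu(\alpha_1)\sqrt p/u(\alpha).
$$

\smallskip\noindent{\it Case 2.} $u(\alpha_0)=0$. Since $U_\varphi$ vanishes on $B_{\alpha_0}$, Lemma~\ref{l:dual}(b) shows that
$$
\Phi=\Phi^\alpha-\Big(\int\Phi^\alpha\Big)\frac{\one_{B_{\alpha_0}}}{|B_{\alpha_0}|}
$$
is also a dual kernel. It has integral zero, and $\|\Phi\|_2\le(1+(\alpha_1/\alpha_0)^{d/2})/u(\alpha)$. Now use Proposition~\ref{p:main}(a) and Lemma~\ref{l:extrapolate}.

\smallskip
This proves \eqref{e:main}. The last assertion follows because $u(\alpha)=0$ exactly when $\alpha\le\alpha_*(\varphi)$.
\end{proof}

\subsection{Kernels without symmetry}

\begin{proof}[Proof of Theorem~\ref{t:general}]
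Write $\A=\A_{\varphi,\alpha}$. Lemma~\ref{l:dual}(c) gives (i)$\Rightarrow$(ii), and Proposition~\ref{p:main}(b) gives (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) follows from Lemma~\ref{l:extrapolate} and \eqref{e:lower}. Lemma~\ref{l:log} gives (iv)$\Rightarrow$(i), as well as the final assertion.

Assume (i)--(iv), and let $\|\A f\|_\infty\le1$. By Fubini's theorem, $|F_t(y)|^2dy\,dt/t$ is a Carleson measure with bounded norm. By (ii), $\varphi$ is nondegenerate. The Carleson measure characterization of BMO \cite[Chapter~IV, \S4.3]{Stein} therefore gives $\|f\|_{\mathrm{BMO}}\le C$.

After a translation and a dilation, we may assume that $Q\subset B_1$ is a fixed cube. Put $g=\vartheta(f-f_Q)$. For $t\ge1$ we have $|g*\varphi_t|\le Ct^{-d}$. For $t\le1$,
$$
|g*\varphi_t(y)-\vartheta(y)F_t(y)|\le\int|\varphi_t(y-z)|\,|\vartheta(z)-\vartheta(y)|\,|f(z)-f_Q|\,dz\le Ct\log(e/t).
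$$
Thus $\|\A g\|_\infty\le C$, and also $\|\A g\|_2\le C\|g\|_2\le C$. By the John--Nirenberg inequality, $g\in L^p$ for all $p<\infty$. Hence (iv) gives $\|g\|_p\le C\sqrt p$ for $p\ge2$. Expanding the exponential proves (v).

Finally, assume (v). Let $h\in\mathscr L$ and $\epsilon>\|\varphi*h\|_{L^2(B_\alpha)}$. Take $0\le\zeta\in C_c^\infty(B_1)$ with integral one, and set $f_N=(\vartheta h)*\zeta_{e^{-N}}$ for $N\ge1$. Minkowski's inequality and \eqref{e:logpoint} give
$$
\|\A f_N\|_\infty\le C_h+C_d\epsilon\sqrt N .
$$
For $Q=[-1,1]^d$ and large $N$, we have $|f_N-(f_N)_Q|\ge N-C_h$ on $B_{e^{-N}}$. By (v),
$$
e^{-dN}\exp\Big(\frac{c(N-C_h)^2}{(C_h+C_d\epsilon\sqrt N)^2}\Big)\le C .
$$
Letting $N\to\infty$ gives $\epsilon^2\ge c/(dC_d^2)$. This bound is independent of $h$, so (i) holds.
\end{proof}

\subsection{An intermediate order}

\begin{proof}[Proof of Theorem~\ref{t:intermediate}]
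(i) For $d=1$, the affine space $\mathscr L$ is finite-dimensional, so the infimum defining $\mathfrak m_\varphi(\alpha)$ is attained. If it is zero, the order is $p$ by \eqref{e:lower} and Lemma~\ref{l:upper}. Otherwise the order is $\sqrt p$ by Theorem~\ref{t:general}.

(ii) We construct a kernel for which the only obstruction to a dual kernel is a very singular distribution. Write $x=(x_1,x')$, put $k=d+2$, and fix an even integer $N>k$.

\smallskip\noindent{\it Step 1.} We define the kernel.

Choose an even kernel $\kappa_0$ on $\R$ that vanishes on $[-\alpha,\alpha]$ and satisfies $\int\kappa_0(v)v^{-2}dv\ne0$. Then
$$
\gamma:=\int_0^\infty\widehat{\kappa_0}(r)\,r\,dr=\frac{U_{\kappa_0}''(0)}{4\pi^2}=-\frac1{4\pi^2}\int\frac{\kappa_0(v)}{v^2}\,dv\ne0 .
$$
Choose a real $\tau\in C_c^\infty(\R)$ with $\tau^{(N-1)}=-U_{\kappa_0}$ on $(-\alpha,\alpha)$. Choose real $\sigma_0,\sigma_1\in C_c^\infty(\R^{d-1})$ whose moments of order at most $N$ all vanish, except that $\int\sigma_0=1$ and $\int x_2^N\sigma_1(x')\,dx'=1$. Set
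$$
\varphi^0=\kappa_0\otimes\sigma_0+\tau\otimes\sigma_1,\qquad\varphi=\varphi^0+\Delta_{x'}^N\chi,
$$
where the real radial function $\chi\in C_c^\infty(\R^d)$ is chosen as follows.

For $n\ge1$ and $\theta\in\mathbb S^{d-1}$, let $b_n(\theta)=\int_0^\infty\widehat\varphi(r\theta)r^{n-1}dr$. Define $b_n^0$ in the same way from $\varphi^0$. Then
\begin{equation}\label{e:bn}
b_n(\theta)=b_n^0(\theta)+(-4\pi^2)^N|\theta'|^{2N}\beta_n,\qquad\beta_n=\int_0^\infty\widehat\chi(re_1)r^{n+2N-1}dr .
\end{equation}
Take a nonzero real radial $\chi^0\in C_c^\infty$ with $\widehat{\chi^0}\ge0$, and let $\chi=\sum_{n\ge1}\delta_n^n\chi^0_{\delta_n}$ with $0<\delta_n\le1/2$. The series converges in $C_c^\infty$, and
$$
\beta_n\ge\delta_n^{-2N}\int_0^\infty\widehat{\chi^0}(re_1)r^{n+2N-1}dr .
$$
We choose $\delta_n$ so small that $\beta_n\ge n(1+\|b_n^0\|_{C^k})$.

\smallskip\noindent{\it Step 2.} We show that $\cc_p^\varphi(\alpha)/\sqrt p\to\infty$.

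The distribution $h=\log|x_1|+x_2^N\delta_0^{(N-1)}(x_1)$ satisfies $x\cdot\nabla h=1$ and $\Delta_{x'}^Nh=0$. The moment conditions give
$$
\varphi*h(x)=U_{\kappa_0}(x_1)+x_2^N\kappa_0^{(N-1)}(x_1)+\tau^{(N-1)}(x_1)=0\qquad(|x_1|<\alpha).
$$
Suppose that $\Phi\in L^2(B_\alpha)$ were a dual kernel. With $\eta$ from Lemma~\ref{l:dual}(a), we would have
$$
0=(\Phi*\varphi*h)(0)=\langle h(-\cdot),\dv(x\eta)\rangle=-\int\eta=-1 .
$$
So there is no dual kernel in $L^2(B_\alpha)$, and Theorem~\ref{t:general} applies.

\smallskip\noindent{\it Step 3.} We show that $\cc_p^\varphi(\alpha)/p\to0$.

Let $\mathscr R$ be the closure in $C^k(\mathbb S^{d-1})$ of the linear space
$$
\Big\{m_\Phi:\Phi\in C_c^\infty(B_\alpha),\ \int\Phi=0\Big\}.
$$
Let $q$ be a homogeneous polynomial of degree $n\ge1$. Take $\Phi=\Delta^jq(\partial)\zeta_\epsilon$, where $\zeta\in C_c^\infty$ has integral one, and let $\epsilon\to0$. This shows that $q\,b_{n+2j}\in\mathscr R$ for all $j\ge0$. Divide by $\beta_{n+2j}$ and let $j\to\infty$. By \eqref{e:bn}, $q(\theta)|\theta'|^{2N}\in\mathscr R$.

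Such polynomials $q$ span a dense subspace of $C^k(\mathbb S^{d-1})$. Hence $\mathscr R$ contains every smooth function that vanishes near $\pm e_1$. Since $N>k$, a cutoff at $\pm e_1$ shows that it contains every smooth function that is $O(|\theta'|^N)$.

By the moment conditions, $\widehat\varphi(\xi)=\widehat{\kappa_0}(\xi_1)+O(|\xi'|^N(1+|\xi_1|)^{-N-3})$. Therefore
$$
\theta_1^2b_2(\theta)-\gamma=O(|\theta'|^N).
$$
Both $\theta_1^2b_2$ and this difference belong to $\mathscr R$. Since $\gamma\ne0$, it follows that $1\in\mathscr R$. In particular, some $m_\Phi$ has no zero, so $\varphi$ is nondegenerate.

Given $\epsilon>0$, choose $\Phi\in C_c^\infty(B_\alpha)$ with integral zero and $\|1-m_\Phi\|_{C^k}\le\epsilon$. Estimate $m_\Phi(D)f$ by Proposition~\ref{p:main}(a) and Lemma~\ref{l:extrapolate}, and $(1-m_\Phi)(D)f$ by Lemma~\ref{l:upper}. We obtain
$$
\cc_p^\varphi(\alpha)\le C_d\|\Phi\|_2\sqrt p+C_{\varphi,\alpha}\,\epsilon p .
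$$
Since $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Sharp reverse estimates for Zygmund dilations}\label{s:zygmund}

We use three facts from \cite[Lemma~7.1 and Proposition~10.6]{LW}. First, $S^\psi_{z,\alpha}$ is bounded on $L^p(\R^3)$ for $2\le p<\infty$. Second, $\kappa$ is an even kernel, and
\begin{equation}\label{e:LWlower}
\mathfrak C_p^\psi(\alpha)\ge(2\alpha)^{-1/2}\,\cc_p^{\psi_1}(\alpha)\,\cc_p^\kappa(\alpha).
\end{equation}
Third, if $\psi_2=0$ on $B_\alpha$ and $\int\psi_2(y)\log|y|\,dy=0$, then
\begin{equation}\label{e:LWgap}
\mathfrak C_p^\psi(\alpha)\simeq\cc_p^{\psi_1}(\alpha)\,\cc_p^\kappa(\alpha)\simeq p\,\cc_p^{\psi_1}(\alpha).
\end{equation}
By \eqref{e:critical} with $d=2$, the hypothesis of \eqref{e:LWgap} is exactly $\alpha\le\alpha_*(\psi_2)$. The next proposition covers all remaining apertures. The point is that one weight has characteristic $O(p)$ for all the ratios of the scales $t$ and $st$ simultaneously.

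\begin{proposition}\label{p:zyg}
If $\alpha>\alpha_*(\psi_2)$, then $\mathfrak C_p^\psi(\alpha)\le C_{\psi_2,\alpha}\sqrt p\,\cc_p^{\psi_1}(\alpha)$ for $2\le p<\infty$.
\end{proposition}

\begin{proof}
By density, it suffices to consider $f\in\mathcal S(\R^3)$. Let $S_1f$ be the area function $\A_{\psi_1,\alpha}$ applied in the first variable. Integrating the one-dimensional inequality in $(x_2,x_3)$ gives $\|f\|_p\le\cc_p^{\psi_1}(\alpha)\|S_1f\|_p$. So it is enough to prove, for each fixed $x_1$, that
\begin{equation}\label{e:slice}
\|S_1f(x_1,\cdot)\|_{L^p(\R^2)}\le C\sqrt p\,\|S^\psi_{z,\alpha}f(x_1,\cdot)\|_{L^p(\R^2)} .
\end{equation}

\smallskip\noindent{\it Step 1.} We construct the weight.

For $p=2$, take $W=1$. For $p>2$, let $r=(p/2)'$ and let $w\ge0$ on $\R^2$ satisfy $\|w\|_r=1$. Let $\mathsf M_2,\mathsf M_3$ be the one-dimensional maximal operators in $x_2,x_3$. Their sum has norm at most $N=Cp$ on $L^r$. Put
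$$
W=\sum_{k\ge0}(2N)^{-k}(\mathsf M_2+\mathsf M_3)^kw .
$$
Then $W>0$, $w\le W$, $\|W\|_r\le2$, and $\mathsf M_jW\le2NW$ for $j=2,3$.

For a rectangle $I\times J$, let $\overline W(x_3)=|I|^{-1}\int_IW(x_2,x_3)\,dx_2$. This average also satisfies $\mathsf M\overline W\le2N\overline W$. Applying \eqref{e:LlogL} with $d=1$ to each term below, we find
$$
\int_{I\times J}W\log\frac W{W_{I\times J}}
=\int_J\int_IW\log\frac W{\overline W}+|I|\int_J\overline W\log\frac{\overline W}{\overline W_J}
\le8N\,W(I\times J).
$$
Hence $W^s(x_2,x_3)=W(x_2,sx_3)$ satisfies $[W^s]\le Cp$, uniformly in $s>0$.

\smallskip\noindent{\it Step 2.} We apply the weighted estimate at each scale $s$.

For $|y_1|<\alpha$ and $s>0$, define
$$
g(x_2,x_3)=\big(f(\cdot,x_2,x_3)*(\psi_1)_s\big)(x_1-sy_1),\qquad g^s(x_2,x_3)=g(x_2,sx_3).
$$
A change of variables shows that
$$
\A_{\psi_2,\alpha}g^s(x_2,x_3/s)^2=\int_0^\infty\int_{y_2^2+y_3^2<\alpha^2}
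\big|f*\psi_{s,t}\big(x-(sy_1,ty_2,sty_3)\big)\big|^2\,dy_2\,dy_3\,\frac{dt}t .
$$
Since $\alpha>\alpha_*(\psi_2)$, Lemma~\ref{l:dual}(b) provides a dual kernel for $\psi_2$ in $L^2(B_\alpha)$. Apply Proposition~\ref{p:main}(b) to $g^s$ and $W^s$, and undo the dilation. This gives
$$
\int_{\R^2}|g|^2W\le Cp\int_{\R^2}\A_{\psi_2,\alpha}g^s(x_2,x_3/s)^2\,W(x_2,x_3)\,dx_2\,dx_3 .
$$
We integrate against $dy_1\,ds/s$. The disc of radius $\alpha$ lies in $(-\alpha,\alpha)^2$, so
$$
\int_{\R^2}S_1f(x_1,\cdot)^2\,W\le Cp\int_{\R^2}S^\psi_{z,\alpha}f(x_1,\cdot)^2\,W
\le Cp\,\|S^\psi_{z,\alpha}f(x_1,\cdot)\|_p^2 .
$$
Taking the supremum over $w$ proves \eqref{e:slice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zygmund}]
If $\alpha\le\alpha_*(\psi_2)$, we have \eqref{e:LWgap}. If $\alpha>\alpha_*(\psi_2)$, then Proposition~\ref{p:zyg}, the bound $\cc_p^\kappa(\alpha)\gtrsim\sqrt p$ from \eqref{e:lower}, and \eqref{e:LWlower} give
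$$
\mathfrak C_p^\psi(\alpha)\lesssim\sqrt p\,\cc_p^{\psi_1}(\alpha)\lesssim\cc_p^{\psi_1}(\alpha)\,\cc_p^\kappa(\alpha)\lesssim\mathfrak C_p^\psi(\alpha).
$$
In both cases, Theorem~\ref{t:radial} supplies the order of $\cc_p^{\psi_1}(\alpha)$.
\end{proof}

\end{document}
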